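\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Convention}[Theorem]{Convention}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Weyl}{Weyl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Curvature estimates for solvmanifolds]{A dimension-free gap theorem\\ and the optimal Ricci pinching\\ of solvmanifolds}
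\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every left-invariant metric on a solvable Lie group satisfies $|\Rm|\leqslant C|\Ric|$, where $C$ depends on neither the group nor its dimension. We also determine the maximum of the Lauret--Will pinching functional $\scal^2/|\Ric|^2$ over all unimodular solvmanifolds of dimension $m\geqslant3$. It equals $(m-1)/2$ for odd $m$ and $m/2-2/3$ for even $m$, and the maximizer is unique up to scaling. For nilmanifolds the maximum is $m/3+O(\sqrt m)$. The proofs rest on a quartic identity for the structure constants of a nilpotent Lie algebra with an arbitrary inner product.
\end{abstract}

\maketitle

\section{Introduction}

The geometry of a left-invariant metric on a Lie group is encoded in the structure constants of an orthonormal frame. The curvature tensor $\Rm$, the Ricci operator $\Ric$ and the scalar curvature $\scal$ are quadratic polynomials in these constants. The Ricci operator has far fewer components than $\Rm$, and each of them is a difference of terms that may cancel. Nevertheless, a Ricci-flat homogeneous space is flat, by a theorem of Alekseevskii and Kimel'fel'd \cite{AK}. The gap theorem of B\"ohm, Lafuente and Simon \cite[Theorem 4]{BLS} strengthens this to an estimate:
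\begin{equation}\label{BLS}
|\Rm|\leqslant C(m)\,|\Ric|
\end{equation}
for all homogeneous spaces of dimension $m$. At the other end, the Cauchy--Schwarz inequality gives $\scal^2\leqslant m|\Ric|^2$, with equality for Einstein metrics. We study both comparisons in the following class.

\begin{Definition}
A {\sl solvmanifold} is a simply connected solvable Lie group with a left-invariant Riemannian metric. It is {\sl unimodular} if all adjoint maps of its Lie algebra are traceless, and a {\sl nilmanifold} if the group is nilpotent. The {\sl Ricci pinching} of a non-flat solvmanifold is the number:
\[
F:=\frac{\scal^2}{|\Ric|^2}.
\]
\end{Definition}

\begin{Convention}
The squared norm of a tensor, or of a finite family of tensors, is the sum of the squared absolute values of all components in orthonormal bases. We write $x\lesssim y$ if $x\leqslant Cy$ for a numerical constant $C$. Such constants never depend on a dimension.
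\end{Convention}

\subsection{Two problems}

The constant in \eqref{BLS} comes from an argument by contradiction, which gives no information on its size.

\begin{Problem}\label{pb1}
How does the best constant in \eqref{BLS} for solvmanifolds depend on the dimension?
\end{Problem}

A unimodular solvmanifold never has negative Ricci curvature \cite{Do}, and so it satisfies $F\leqslant m-1$. Lauret and Will \cite{LW} asked whether this bound is sharp and showed that it is not. The true value remained undetermined.

\begin{Problem}\label{pb2}
Find the supremum of $F$ over the non-flat unimodular solvmanifolds of dimension $m$.
\end{Problem}

The following results on these questions are known.
\begin{itemize}
\item[$\bullet$] On a fixed solvable group, $|\scal|$ controls $|\Rm|$ exactly when the group is of real type. The constant depends on the group, and is unbounded already in dimension four \cite[Theorem 1.1 and \S4]{LW}.
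\item[$\bullet$] The supremum in Problem \ref{pb2} is smaller than $m-1$. On a given unimodular group, the maxima of $F$ are the solvsolitons \cite[Theorem 1.2 and Corollary 1.3]{LW}. Some non-unimodular groups are treated in \cite{LW2}.
\item[$\bullet$] There are nilmanifolds with $F=m(m-1)/(4m+2)$ \cite[\S3.1]{LW}.
\end{itemize}
For the pinching of sectional curvature on two-step nilmanifolds, see the recent paper of Tatsuno \cite{Ta}.

In both problems one has to limit the cancellation between the positive and the negative part of the Ricci operator of the nilradical. We do this with the Jacobi identity. We also use Lauret's description of that operator as a moment map \cite{La1}, and the modified Ricci operator familiar from Heber's work \cite{He}.

Section \ref{sec-prelim} collects the curvature formulas. In Section \ref{sec-identity} we prove the quartic identity, and in Section \ref{sec-weights} we refine it in the presence of weights. Section \ref{sec-gap} combines the identity with the structure equations of a solvable algebra and solves Problem \ref{pb1}.

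\begin{Theorem}\label{thm-gap}
There is a numerical constant $C$ such that every solvmanifold, of any dimension, satisfies $|\Rm|\leqslant C\,|\Ric|$.
\end{Theorem}

The proof is algebraic and uses no compactness argument.

Problem \ref{pb2} is solved in Section \ref{sec-pinching}. To describe the extremal spaces, let $\fn$ have an orthonormal basis $e_1,\dots,e_n$. If $m=2n-1$, take $\fn$ abelian. If $m=2n-2$, let its only nonzero bracket be $[e_1,e_2]=\sqrt{2/3}\,e_3$. Let $\fa$ be the space of traceless diagonal derivations of $\fn$, with the inner product $\tr(EE')$. We denote by $\fs_m$ the orthogonal semidirect sum $\fa\ltimes\fn$, which has dimension $m$.

\begin{Theorem}\label{thm-pinching}
Every non-flat unimodular solvmanifold of dimension $m\geqslant3$ satisfies:
\[
F\leqslant\begin{cases}(m-1)/2&\text{if $m$ is odd},\\ m/2-2/3&\text{if $m$ is even}.\end{cases}
\]
Equality holds if and only if its metric Lie algebra is $\fs_m$, up to scaling. The supremum of $F$ over the non-flat nilmanifolds of dimension $m$ lies between $m/3-\sqrt m$ and $(m-1)/3$.
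\end{Theorem}

The lower bound for nilmanifolds comes from the example in Appendix \ref{app}.

We do not find the best constant in Theorem \ref{thm-gap}, or the exact supremum for nilmanifolds. Homogeneous spaces of non-solvable groups are not treated.

\section{Curvature of solvable Lie algebras}\label{sec-prelim}

For a finite family $u=(u_\alpha)$ of vectors in a Euclidean space, let $G_u=(\la u_\alpha,u_\beta\ra)$ be its Gram matrix.

\begin{Lemma}\label{gram}
For two such families $u$ and $v$ we have, whenever the expressions make sense:
\begin{itemize}
\item[(i)] $\sum_{\alpha,\beta}\la u_\alpha,v_\beta\ra^2\leqslant|G_u|\,|G_v|$;
\item[(ii)] $|\sum_\alpha u_\alpha\otimes v_\alpha|^2\leqslant|G_u|\,|G_v|$;
\item[(iii)] the Gram matrix of the union of $u$ and $v$ has norm at most $|G_u|+|G_v|$.
\end{itemize}
\end{Lemma}

\proof
The left side of (i) is the inner product of $\sum u_\alpha u_\alpha^t$ and $\sum v_\beta v_\beta^t$, whose norms are $|G_u|$ and $|G_v|$. The left side of (ii) is $\la G_u,G_v\ra$. Part (iii) follows from (i).
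\endproof

\subsection{The moment operator}

Consider a real or complex Lie algebra with bracket $\mu$ and a Euclidean or Hermitian inner product. In an orthonormal basis write $[e_i,e_j]=\sum_kc_{ij}^ke_k$. Put $X_v:=\ad v$, $X_i:=X_{e_i}$ and:
\[
P:=\sum_iX_iX_i^*,\qquad Q:=\sum_iX_i^*X_i,\qquad M:=P-2Q.
\]
The operators $P$ and $Q$ are positive semidefinite, and:
\[
P_{kl}=\sum_{i,j}c_{ij}^k\,\overline{c_{ij}^l},\qquad \la Qv,w\ra=\la X_v,X_w\ra,\qquad \tr P=\tr Q=|\mu|^2.
\]
An endomorphism $E$ acts on bilinear maps by $E\cdot\mu:=E\mu(\cdot,\cdot)-\mu(E\cdot,\cdot)-\mu(\cdot,E\cdot)$. The formulas above give:
\begin{equation}\label{moment}
\tr(ME)=\la E\cdot\mu,\mu\ra.
\end{equation}
Consequently every derivation $E$ satisfies:
\begin{equation}\label{der}
\tr(ME)=0,\qquad \tr\big(M[E,E^*]\big)=|E^*\cdot\mu|^2\geqslant0.
\end{equation}
Derivations preserve the lower central series, while $X_v$ shifts it by one step. So in a nilpotent algebra:
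\begin{equation}\label{traces}
\tr(EX_v)=\tr(EE'X_v)=0\qquad\text{for all derivations }E,E'.
\end{equation}

\subsection{Structure equations}

Let $\fs$ be a real solvable metric Lie algebra, $\fn$ its nilradical and $\fa:=\fn^\perp$. Recall that $[\fs,\fs]\subset\fn$. The symbols $\mu,X_v,P,Q,M$ will refer to $\fn$. Choose orthonormal bases $(e_i)$ of $\fn$ and $(y_a)$ of $\fa$, and set:
\[
D_a:=\ad y_a|_\fn,\qquad S_a:=\tfrac12(D_a+D_a^t),\qquad \omega_{ab}:=[y_a,y_b]\in\fn.
\]
By the Jacobi identity, each $D_a$ is a derivation of $\fn$ and:
\begin{equation}\label{structure}
[D_a,D_b]=X_{\omega_{ab}},\qquad D_a\omega_{bc}+D_b\omega_{ca}+D_c\omega_{ab}=0.
\end{equation}
We need two Gram matrices and three symmetric operators on $\fn$:
\begin{gather*}
(G_S)_{ab}:=\tr(S_aS_b),\qquad (G_\omega)_{ab}:=\sum_c\la\omega_{ac},\omega_{bc}\ra,\\
N:=\sum_a[D_a,D_a^t],\qquad \Sigma:=\sum_aS_a^2,\qquad \Omega:=\sum_{a,b}\omega_{ab}\,\omega_{ab}^t.
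\end{gather*}
We also define vectors $\eta_b,\zeta_b,\xi_b\in\fn$ by:
\[
\la\eta_b,v\ra:=\tr(S_bX_v),\qquad \zeta_b:=\sum_aD_a^t\omega_{ab},\qquad \xi_b:=\sum_aS_a\omega_{ab}.
\]

Let $M_\fs$ be the moment operator of $\fs$ and $B$ its Killing form, and define $H$ by $\la H,u\ra=\tr\ad u$. The Ricci operator is \cite[7.38]{Be}:
\[
\Ric=\Ric^*-\tfrac12\big(\ad H+(\ad H)^t\big),\qquad \Ric^*:=\tfrac14M_\fs-\tfrac12B.
\]
Thus $\Ric=\Ric^*$ in the unimodular case, and $\Ric=M/4$ in the nilpotent case.

\begin{Lemma}\label{blocks}
We have $|\Ric^*|\leqslant|\Ric|$. For $v,w\in\fn$:
\begin{align*}
\la\Ric^*y_a,y_b\ra&=-\big(G_S+\tfrac12G_\omega\big)_{ab},\\
\la\Ric^*y_b,v\ra&=-\la\eta_b+\tfrac12\zeta_b,v\ra,\\
\la\Ric^*v,w\ra&=\tfrac14\la(M+2N+\Omega)v,w\ra.
\end{align*}
\end{Lemma}

\proof
The form $B$ vanishes on $\fs\times\fn$. Together with \eqref{der} for $\fs$, this gives $\tr(\Ric^*\ad H)=0$, which proves the inequality.

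The operator $P_\fs$ vanishes on $\fa$ and equals $P+2\sum D_aD_a^t+\Omega$ on $\fn$. The diagonal blocks of $Q_\fs$ are $\tr(D_a^tD_b)+(G_\omega)_{ab}$ and $Q+\sum D_a^tD_a$. By \eqref{traces}, its mixed block is:
\[
\tr(D_b^tX_v)-\sum_a\la\omega_{ba},D_av\ra=\la2\eta_b+\zeta_b,v\ra.
\]
Since $B(y_a,y_b)=\tr(D_aD_b)$, the three formulas follow.
\endproof

\section{A quartic identity}\label{sec-identity}

In this section and the next, $\fn$ is any real or complex nilpotent Lie algebra of dimension $n$, with any inner product. Define:
\begin{gather*}
U_{ijkl}:=\sum_pc_{ij}^p\,\overline{c_{kl}^p},\qquad T_{ijkl}:=\sum_pc_{pi}^k\,\overline{c_{pl}^j},\\
\widehat T_{ijkl}:=T_{ijkl}-T_{jikl}-T_{ijlk}+T_{jilk},\qquad K:=U+\widehat T.
\end{gather*}
The tensor $K$ imitates the Jacobi identity between two positive and two negative root vectors of a semisimple Lie algebra, with the Cartan subalgebra left out. In the semisimple setting, such identities underlie Kostant's formula for the Laplacian of a nilradical \cite{Ko}.

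\begin{Proposition}\label{quartic}
We have:
\[
3|M|^2=|P+2Q|^2+2|K|^2.
\]
In particular, $|P|^2+4|Q|^2\leqslant3|M|^2$.
\end{Proposition}

\proof
Put $J:=\sum_{p,q}\la X_pX_q,X_qX_p\ra$, a real number. Expanding the commutator gives $\sum|[X_p,X_q]|^2=2\tr(PQ)-2J$. By the Jacobi identity, the same sum equals $\sum|X_{[e_p,e_q]}|^2=\tr(PQ)$. Hence:
\[
J=\tfrac12\tr(PQ).
\]
Directly from the definitions, $|U|^2=|P|^2$ and $|T|^2=|Q|^2$. Summing over all indices, we also find:
\begin{align*}
\sum T_{ijkl}\overline{T_{jikl}}&=\sum\la X_pX_qe_l,X_qX_pe_l\ra=J,\\
\sum T_{ijkl}\overline{T_{ijlk}}&=\sum\la X_qX_pe_i,X_pX_qe_i\ra=J,\\
\sum T_{ijkl}\overline{T_{jilk}}&=\sum|\tr(X_pX_q)|^2=0,\\
\sum U_{ijkl}\overline{T_{ijkl}}&=\sum\big\la[e_i,[e_p,e_l]],[[e_p,e_i],e_l]\big\ra=-J.
\end{align*}
The third line uses \eqref{traces}. Both $U$ and $\widehat T$ are skew in $(i,j)$ and in $(k,l)$. Therefore:
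\[
|\widehat T|^2=4\la T,\widehat T\ra=4|Q|^2-8J,\qquad \la U,\widehat T\ra=4\la U,T\ra=-4J,
\]
and so $|K|^2=|P|^2-8\tr(PQ)+4|Q|^2$. This is half of $3|P-2Q|^2-|P+2Q|^2$. The last assertion holds because $\tr(PQ)\geqslant0$.
\endproof

\section{Weight analysis of the identity}\label{sec-weights}

Let $E_1,\dots,E_r$ be commuting self-adjoint derivations of $\fn$. Put $W:=\sum_aE_a^2$ and $(G_E)_{ab}:=\tr(E_aE_b)$.

\medskip\noindent
{\bf Weights.} Choose the orthonormal basis $(e_i)$ to consist of common eigenvectors. The weight $\alpha_i\in\R^r$ of $e_i$ is the list of its eigenvalues. The derivation rule says:
\begin{equation}\label{weights}
c_{ij}^k\neq0\quad\Longrightarrow\quad\alpha_i+\alpha_j=\alpha_k.
\end{equation}
Hence $P_{kl}=Q_{kl}=0$ unless $\alpha_k=\alpha_l$. In other words, $P$, $Q$ and $M$ commute with every $E_a$. This remark does not use the Jacobi identity. Now set:
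\[
L_{ijkl}: =(\alpha_i,\alpha_j)\,(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}).
\]

\begin{Proposition}\label{weighted}
We have:
\[
3|M|^2+4|G_E|^2=|P+2Q+2W|^2+2|K+L|^2.
\]
\end{Proposition}

\proof
First, $|L|^2=2\sum_{i\neq j}(\alpha_i,\alpha_j)^2=2|G_E|^2-2|W|^2$.

Next, $\la K,L\ra=2\sum(\alpha_i,\alpha_j)K_{ijij}$. The terms $T_{ijij}$ and $T_{jiji}$ contribute a multiple of $\sum_{a,p}|\tr(E_aX_p)|^2$, which vanishes by \eqref{traces}. By \eqref{weights}, the remaining terms give:
\begin{align*}
\la K,L\ra&=2\sum|c_{ij}^k|^2\big((\alpha_i,\alpha_j)-(\alpha_i,\alpha_k)-(\alpha_j,\alpha_k)\big)\\
&=-\sum|c_{ij}^k|^2\big(|\alpha_i|^2+|\alpha_j|^2+|\alpha_k|^2\big)=-\tr\big(W(P+2Q)\big).
\end{align*}
Expand the right side of the assertion and apply Proposition \ref{quartic}.
\endproof

\section{Proof of the dimension-free gap theorem}\label{sec-gap}

We return to a real solvable metric Lie algebra $\fs=\fa\oplus\fn$. The skew parts of the $D_a$ can be arbitrarily large even for a flat metric, so they cannot be estimated. We work instead with the quantities:
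\[
\rho:=|\Ric^*|,\qquad \Lambda:=\rho+|P|+|Q|+|N|+|\Sigma|+|\Omega|,
\]
and aim to show that $\Lambda^2\lesssim\rho\Lambda$.

\subsection{The mixed terms}

\begin{Lemma}\label{small}
We have $|G_S|+|G_\omega|\lesssim\rho$ and $|\eta|^2+|\zeta|^2+|\xi|^2\lesssim\rho\Lambda$.
\end{Lemma}

\proof
Since $G_S$ and $G_\omega$ are positive semidefinite, the first bound follows from Lemma \ref{blocks}. Lemma \ref{gram}(i) for the families $(S_b)$ and $(X_i)$ gives $|\eta|^2\leqslant|G_S||Q|$. The mixed block of $\Ric^*$ gives $|\zeta|\leqslant2\rho+2|\eta|$.

Finally, $\la\xi_b,e_i\ra$ is the inner product of the vectors $(\omega_{ab})_a$ and $(S_ae_i)_a$ of $\fa\otimes\fn$. As $b$ and $i$ vary, these form families with Gram matrices $G_\omega$ and $\Sigma$. Hence $|\xi|^2\leqslant|G_\omega||\Sigma|$.
\endproof

Put $Z_{ab}:=[D_a,D_b]$ and $Y_{ab}:=[D_a,D_b^t]$. Then:
\begin{equation}\label{YZ}
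|Z|^2=\tr(Q\Omega),\qquad |Y|^2=|N|^2+|Z|^2.
\end{equation}
The first formula follows from \eqref{structure}. For the second, write $V:=\sum D_aD_a^t$, $V':=\sum D_a^tD_a$ and $\sigma:=\sum\la D_aD_b,D_bD_a\ra$. Then $N=V-V'$, while $|Y|^2=|V|^2+|V'|^2-2\sigma$ and $|Z|^2=2\tr(VV')-2\sigma$. In particular, $|Y|+|Z|\lesssim\Lambda$.

\begin{Lemma}\label{Zsmall}
We have $|Z|^2\lesssim\rho\Lambda$.
\end{Lemma}

\proof
Since $Z_{ab}=-Z_{ba}$, we have $|Z|^2=2\sum\tr(D_b^tD_a^tZ_{ab})$. Substitute:
\[
D_b^tD_a^t=4S_bS_a-2S_bD_a-2D_bS_a+D_bD_a.
\]
The last term contributes zero, by \eqref{traces} and \eqref{structure}. In the third term, exchange $a$ and $b$. With $\tau:=\sum\tr(S_bS_aZ_{ab})$ this gives:
\[
|Z|^2=8\tau-4\sum_{a,b}\tr\big(S_b[D_a,Z_{ab}]\big).
\]
Now $[D_a,Z_{ab}]=X_{D_a\omega_{ab}}$ and $\sum_aD_a\omega_{ab}=2\xi_b-\zeta_b$. So the last sum equals $\sum_b\la\eta_b,2\xi_b-\zeta_b\ra$. By Lemma \ref{small}, its absolute value is $\lesssim\rho\Lambda$.

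To bound $\tau$, write:
\[
\tau=\sum_{b,i}\tr\Big((X_iS_b)\sum_a\la\omega_{ab},e_i\ra S_a\Big).
\]
The Cauchy--Schwarz inequality gives $\tau^2\leqslant\tr(Q\Sigma)\,\la G_\omega,G_S\ra\lesssim\Lambda^2\rho^2$.
\endproof

\begin{Lemma}\label{Domega}
We have $\sum_{a,b,c}|D_c\omega_{ab}|^2\lesssim\rho\Lambda$.
\end{Lemma}

\proof
Use the second equation of \eqref{structure}, and then $D_c^tD_a=D_aD_c^t-Y_{ac}$:
\[
\sum|D_c\omega_{ab}|^2=2\sum\la D_c\omega_{ab},D_a\omega_{cb}\ra
=2|\zeta|^2-2\sum_{a,c}\Big\la Y_{ac},\sum_b\omega_{ab}\,\omega_{cb}^t\Big\ra.
\]
By Lemma \ref{gram}(ii), the last sum has absolute value at most $|Y||G_\omega|$. Lemma \ref{small} completes the proof.
\endproof

\begin{Proposition}\label{Lambda}
We have $\Lambda\lesssim\rho$.
\end{Proposition}

\proof
Lemma \ref{blocks} gives $|M+2N+\Omega|^2\leqslant16\rho^2$. By \eqref{der}, \eqref{YZ} and the definition of $N$, the cross terms satisfy:
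\[
\la M,N\ra\geqslant0,\qquad \la M,\Omega\ra\geqslant-2|Z|^2,\qquad \la N,\Omega\ra\geqslant-\sum|D_c\omega_{ab}|^2.
\]
Lemmas \ref{Zsmall} and \ref{Domega} therefore yield $|M|^2+|N|^2+|\Omega|^2\lesssim\rho\Lambda$. Then Proposition \ref{quartic} gives $|P|^2+|Q|^2\lesssim\rho\Lambda$, and \eqref{YZ} gives $|Y|^2\lesssim\rho\Lambda$.

It remains to bound $\Sigma$. We have:
\begin{gather*}
4[S_a,S_b]=Z_{ab}-Z_{ab}^t+Y_{ab}-Y_{ba},\\
2|\Sigma|^2=\sum|[S_a,S_b]|^2+2\sum\tr(S_aS_bS_aS_b).
\end{gather*}
The last sum is the inner product of the tensor $\sum_aS_a\otimes S_a$ with a copy of itself whose indices are permuted. By Lemma \ref{gram}(ii), it is at most $|G_S|^2$. Hence $|\Sigma|^2\lesssim\rho\Lambda$.

Adding up, we obtain $\Lambda^2\lesssim\rho\Lambda$.
\endproof

\subsection{The full curvature tensor}

\proof[Proof of Theorem \ref{thm-gap}]
Extend $A_a:=D_a-S_a$ by zero on $\fa$, and put $A_u:=\sum_a\la u,y_a\ra A_a$ for $u\in\fs$. Split the bracket of $\fs$ as:
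\[
[u,v]=\beta(u,v)+A_uv-A_vu.
\]
Then $\beta(e_i,e_j)=\mu(e_i,e_j)$, $\beta(y_a,e_i)=S_ae_i$ and $\beta(y_a,y_b)=\omega_{ab}$.

Fixing the output index of $\beta$ gives a family of slices with Gram matrix $P+2\Sigma+\Omega$. Fixing an input index gives a family whose Gram matrix has diagonal blocks $G_S+G_\omega$ and $Q+\Sigma$. By Lemma \ref{gram}(ii) and (iii):
\begin{equation}\label{contraction}
\text{every contraction of $\beta$ with $\beta$ over one index has norm}\lesssim\Lambda.
\end{equation}

Define $\Gamma$ by the Koszul formula:
\[
2\la\Gamma_uv,w\ra=\la\beta(u,v),w\ra-\la\beta(v,w),u\ra+\la\beta(w,u),v\ra.
\]
The connection $\Gamma+A$ is metric and torsion-free, so it is the Levi-Civita connection. Since $A_{[u,v]}=0$, its curvature is:
\[
R(u,v)=\big([\Gamma_u,\Gamma_v]-\Gamma_{\beta(u,v)}\big)+(A_u\cdot\Gamma)_v-(A_v\cdot\Gamma)_u+[A_u,A_v],
\]
where $(A_u\cdot\Gamma)_v:=[A_u,\Gamma_v]-\Gamma_{A_uv}$.

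The first term has norm $\lesssim\Lambda$ by \eqref{contraction}. The commutators $[A_a,A_b]$ and $[A_a,S_b]$ are fixed linear combinations of $Z_{ab}$, $Z_{ab}^t$, $Y_{ab}$ and $Y_{ba}$. So these two families also have norm $\lesssim\Lambda$.

Since $A_a$ is skew, $A_a\cdot\Gamma$ is obtained from $A_a\cdot\beta$ by the Koszul formula. The components of $A_a\cdot\beta$ are:
\[
A_a\cdot\mu=-S_a\cdot\mu,\qquad [A_a,S_b],\qquad A_a\omega_{bc}=D_a\omega_{bc}-S_a\omega_{bc}.
\]
The families $S_a\cdot\mu$ and $S_a\omega_{bc}$ are bounded by \eqref{contraction}, and $D_a\omega_{bc}$ by Lemma \ref{Domega}. Thus $|\Rm|\lesssim\Lambda$. Proposition \ref{Lambda} and Lemma \ref{blocks} now give $|\Rm|\lesssim|\Ric|$.
\endproof

The gap theorem can also be stated in terms of the Weyl tensor.

\begin{Corollary}
There is a numerical constant $\varepsilon>0$ such that every solvmanifold of dimension $m\geqslant4$ satisfies $|\Weyl|^2\leqslant(1-\varepsilon/m)|\Rm|^2$. The order $1/m$ is optimal.
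\end{Corollary}

\proof
The orthogonal decomposition of curvature tensors gives:
\[
\tfrac2{m-1}|\Ric|^2\leqslant|\Rm|^2-|\Weyl|^2\leqslant\tfrac4{m-2}|\Ric|^2.
\]
The left inequality and Theorem \ref{thm-gap} prove the estimate. For optimality, apply the right inequality to the product of a hyperbolic plane with $\R^{m-2}$.
\endproof

\section{Proof of the optimal Ricci pinching}\label{sec-pinching}

For a real nilpotent Lie algebra $\fn$, let $\Phi(\fn)$ be the supremum of $F$ over its inner products, with $\Phi(\fn):=0$ if $\fn$ is abelian. A solvmanifold is a {\sl solvsoliton} if $\Ric-cI$ is a derivation for some $c\in\R$. We use three published results.

\begin{itemize}
\item[(A)] \cite[Corollary 1.4]{LW}. A non-flat unimodular solvmanifold satisfies $F\leqslant\dim\fa+\Phi(\fn)$. Equality holds only for solvsolitons.
\item[(B)] \cite[\S4, in particular Theorem 4.8]{La2}. A non-flat solvsoliton has $c<0$. After scaling to $c=-1$, we have $\omega=0$ and $G_S=I$. Moreover, each $D_a$ is normal and $I+M/4$ is a derivation of $\fn$.
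\item[(C)] \cite[Convergence Theorem and Moment Limit Theorem]{GRS}. Let a compact group act by holomorphic isometries on a closed K\"ahler manifold, with an equivariant moment map. Each negative gradient trajectory of the squared norm of the moment map stays in one complexified orbit and converges to a critical point. At that point, the norm equals its infimum over the orbit.
\end{itemize}

\begin{Proposition}\label{excess}
Let $\fs$ be unimodular and solvable. Put $n:=\dim\fn$, $d:=\dim\fa$ and $e:=n-d-1$. Then $0\leqslant3\Phi(\fn)\leqslant e$.
\end{Proposition}

\proof
Take a Cartan subalgebra $\fh$ of $\fs_\C$, so that $\fs_\C=\fh+\fn_\C$. Choose a basis of $\fn_\C$ consisting of generalized weight vectors, with weights $\lambda_i\in\fh^*$. For $h\in\fh$, the matrix $\diag(\lambda_i(h))$ is a derivation of $\fn_\C$, and it is traceless by unimodularity. It vanishes exactly when $\ad h$ is nilpotent, that is, when $h\in\fn_\C$. So these matrices span a space of dimension $d$.

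Traceless diagonal derivations are defined by linear equations with integer coefficients. Hence there is a $d$-dimensional real space $\ft_0$ of them with real entries. In particular $d\leqslant n-1$, which settles the abelian case.

Suppose that $\fn$ is not abelian, and declare the chosen basis orthonormal. By \eqref{moment}, the map $[\nu]\mapsto M_\nu/|\nu|^2$ is, up to a constant factor, the moment map of ${\rm U}(n)$ on the projective space of $\bigwedge^2(\C^n)^*\otimes\C^n$. At a real nilpotent bracket, its squared norm is $1/F$. The gradient of the squared norm at $[\nu]$ is proportional to the class of $M_\nu\cdot\nu$.

If $\ft_0$ annihilates $\nu$, then $M_\nu$ commutes with $\ft_0$ by Section \ref{sec-weights}, and so $\ft_0$ annihilates $M_\nu\cdot\nu$. Thus the gradient flow preserves the set of brackets annihilated by $\ft_0$.

Apply (C) to the trajectory that starts at the bracket of $\fn_\C$. Its limit $[\nu]$ is a nilpotent Lie bracket annihilated by $\ft_0$, and it satisfies:
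\[
M_\nu\cdot\nu=\lambda\nu,\qquad \Phi(\fn)\leqslant s:=\frac{|\nu|^4}{|M_\nu|^2}.
\]
By \eqref{moment}, $\lambda|\nu|^2=|M_\nu|^2>0$. Rescale $\nu$ so that $\lambda=4$. Then $|\nu|^2=4s$ and $|M_\nu|^2=16s$.

Since $I\cdot\nu=-\nu$, the operator $D:=I+M_\nu/4$ is a self-adjoint derivation of $\nu$, and it commutes with $\ft_0$. It is nonzero, because $\la M_\nu z,z\ra\geqslant0$ for central $z$. It is orthogonal to $\ft_0$, because \eqref{der} gives $\tr(DE)=\tr E=0$ for $E\in\ft_0$.

Hence $\ft_0+\R D$ has dimension $r=d+1$. Choose a basis of it with $G_E=2I$, so that $\tr(P+2Q+2W)=12s+4r$. Proposition \ref{weighted} and the Cauchy--Schwarz inequality give:
\[
48s+16r\geqslant\frac{(12s+4r)^2}{n}.
\]
This says that $3s+r\leqslant n$, that is, $3s\leqslant e$.
\endproof

\proof[Proof of Theorem \ref{thm-pinching}]
We have $m=2d+1+e$. By (A) and Proposition \ref{excess}:
\[
F\leqslant d+\frac e3=\frac{m-1}2-\frac e6.
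\]
The integer $e$ is nonnegative, and it is odd when $m$ is even. This proves the stated bounds.

Next we compute $F$ for $\fs_m$, using Lemma \ref{blocks}. The Ricci operator is $-I$ on $\fa$, and its mixed block vanishes. On $\fn$ it is zero for odd $m$, and $\frac13\diag(-1,-1,1,0,\dots,0)$ for even $m$. So $F=d=(m-1)/2$ in the first case, and $F=d+1/3=m/2-2/3$ in the second.

Conversely, assume equality. Then $e\in\{0,1\}$, $\Phi(\fn)=e/3$, and the metric is a solvsoliton by (A). Scale it as in (B). The $D_a$ are commuting normal derivations, so their transposes are derivations by \eqref{der}. Thus the $S_a$ and the $A_a$ form a commuting family of symmetric and skew derivations. They all commute with $D:=I+M/4$: the $S_a$ by Section \ref{sec-weights}, and the $A_a$ because they generate orthogonal automorphisms.

As in the preceding proof, the $S_a$ and $D$ span a space $\ft$ of dimension $d+1=n-e$. The linear relations among its weights $\alpha_1,\dots,\alpha_n$ therefore form a space of dimension $e$.

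If $e=0$, the weights are independent, and $\fn$ is abelian by \eqref{weights}.

If $e=1$, some $c_{ij}^k$ is nonzero, and $\alpha_i+\alpha_j=\alpha_k$ is the only relation up to a factor. In particular the weights are distinct. If $k=i$, then $\alpha_j=0$, so $X_j$ is both diagonal and nilpotent, which contradicts $c_{ij}^k\neq0$. The case $k=j$ is excluded in the same way. After renumbering, the only nonzero bracket is thus $[e_1,e_2]=\gamma e_3$. Since $D$ is a derivation, $2(1-\gamma^2/2)=1+\gamma^2/2$, and so $\gamma^2=2/3$.

In both cases the weights are distinct, so the skew maps $A_a$, which commute with $\ft$, vanish. Since $G_S=I$, the $D_a$ form an orthonormal basis of the traceless diagonal derivations. Hence $\fs=\fs_m$.

For a nilmanifold we have $d=0$, and Proposition \ref{excess} reads $F\leqslant(m-1)/3$. The lower bound is Proposition \ref{example} below.
\endproof

\appendix
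\section{An example: strictly upper triangular matrices}\label{app}

Let $\fn$ be the algebra of strictly upper triangular $\ell\times\ell$ matrices, $\ell\geqslant3$, with the matrix units as an orthonormal basis. Give the unit in position $(i,j)$ the height $h=j-i$. It occurs in $2(h-1)$ ordered brackets of units, and it fails to commute with $\ell-1-h$ units. So on this unit:
\[
P=2(h-1),\qquad Q=\ell-1-h,\qquad \Ric=h-\tfrac\ell2.
\]
We have $\scal=-\frac14\tr P=-\frac12\binom\ell3$. Multiplication by the height is a derivation, so \eqref{der} gives $|\Ric|^2=-\frac\ell2\scal$. Therefore:
\[
F=\frac{(\ell-1)(\ell-2)}6=\frac{\dim\fn-(\ell-1)}3.
\]

\begin{Proposition}\label{example}
For every $m\geqslant3$ there is a nilmanifold of dimension $m$ with $F>m/3-\sqrt m$.
\end{Proposition}

\proof
Take the largest $\ell$ with $\binom\ell2\leqslant m$. Add an orthogonal abelian summand to reach dimension $m$, which does not change $F$. Since $m\leqslant\binom\ell2+\ell-1$ and $\ell-1\leqslant\sqrt{2m}$, we get:
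\[
F\geqslant\frac{m-2(\ell-1)}3\geqslant\frac m3-\frac{2\sqrt2}3\sqrt m>\frac m3-\sqrt m.\qedhere
\]
\endproof

\end{document}
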